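# A short proof that the exemplar tandem duplication distance is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lafond, Zhu and Zou proved that it is NP-complete to decide whether a word $S$ can be turned into a word $T$ by at most $k$ tandem duplications, even if the letters of $S$ are all distinct. We give a short, self-contained proof by a direct reduction from Hitting Set. The same reduction shows that the distance is hard to approximate within a logarithmic factor, even when it is promised to be finite.

## 1. Introduction

A *tandem duplication* turns a word $AXB$ into $AXXB$, where $X$ is nonempty. Let $d(S,T)$ be the least number of tandem duplications that turn $S$ into $T$, or $\infty$ if this is impossible. A word is *exemplar* if its letters are all distinct. We give a new proof of the following theorem.

**Theorem 1** (Lafond, Zhu and Zou [4]). *Given an exemplar word $S$, a word $T$ and an integer $k$, it is NP-complete to decide whether $d(S,T)\le k$. The problem remains NP-hard under the promise that $d(S,T)<\infty$.*

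**Previous work.** Leupold, Mitrana and Sempere [6] asked for the complexity of computing $d$, and Theorem 1 answered their question. The proof in [4] reduces Clique to a new problem, Cost-Effective Subgraph, and then reduces that problem to the duplication distance. Its gadgets can be removed in two ways, at carefully balanced costs. The analysis needs a normal form for intermediate words, a lower bound for each way of removing a gadget, and an averaging argument over intervals of gadgets.

Hardness was later extended to alphabets of size five by Cicalese and Pilati [1], and of size four in the journal version [5] of [4]. Both extensions build on the original reduction, and we know of no other proof of Theorem 1. We do not treat bounded alphabets here.

**What is new.** We use a single reduction, with no intermediate problem and no balancing of costs. From a set system whose smallest hitting set has size $\tau$, we construct in polynomial time an exemplar word $S$, a word $T$ and an integer $K$ such that

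$$K(\tau+1)\ \le\ d(S,T)\ <\ K(\tau+2). \tag{1}$$

Theorem 1 follows, and its proof uses no outside result except the NP-hardness of Vertex Cover [3].

Inequality (1) also gives logarithmic hardness of approximation (Corollary 5), which to our knowledge is new. Unless P = NP, this answers negatively the question in [4] of whether the promise problem has a constant-factor approximation algorithm.

**Borrowed ideas.** Encoding vertices by doubled letters, and controlling squares with marker prefixes $b_j\cdots b_1$, both come from [4]. The words $R_e$ below adapt the classical reduction from Vertex Cover to Longest Common Subsequence, due to Maier [7].

## 2. The proof

We work backwards from $T$. A *contraction* is a step $AXXB\to AXB$ with $X$ nonempty. We say that $U$ *contracts to* $W$ if zero or more contractions turn $U$ into $W$. Thus $d(S,T)$ is the least number of steps in which $T$ contracts to $S$.

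A *pair* is a substring of length two. The *pair list* of a word $a_1a_2\cdots a_\ell$ is the sequence $(a_1a_2,\ a_2a_3,\ \dots,\ a_{\ell-1}a_\ell)$.

**Lemma 2.** *If $U\to W$ is a contraction, then the pair list of $W$ is a subsequence of the pair list of $U$. Moreover, at most one pair occurs in $U$ but not in $W$.*

*Proof.* Write $U=AXXB$ and $W=AXB$. The list of $W$ is obtained from that of $U$ by deleting the pair at the centre of $XX$ and the pairs inside the second copy of $X$. The latter also occur in the first copy. ∎

### 2.1 Hitting sets as common contractions

Let $e_1,\dots,e_m$ be nonempty subsets of $V=\{1,\dots,n\}$, where $m\ge1$ and $n\ge2$. A *hitting set* is a subset of $V$ that meets every $e_j$. Let $\tau$ be the least size of a hitting set. Deciding whether $\tau\le t$ is NP-hard, since Vertex Cover is the case in which all the sets have two elements.

Regard the elements of $V$ as letters, and put $x=1\,2\cdots n$. For $C\subseteq V$, let $y_C$ be the word obtained from $x$ by doubling every letter **not** in $C$. Write $y_v$ for $y_{\{v\}}$. Define

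$$D=x\,y_\emptyset\,x,\qquad R_e=x\,y_{v_1}\,x\,y_{v_2}\,x\cdots x\,y_{v_r}\,x\quad\text{for } e=\{v_1<\dots<v_r\}.$$

For example, if $n=3$ and $e=\{1,2\}$, then

$$D=123\ \ 112233\ \ 123,\qquad R_e=123\ \ 12233\ \ 123\ \ 11233\ \ 123 .$$

The pairs $11$ and $22$ occur in opposite orders in these two words. So a word to which both contract must lack one of them.

**Lemma 3.**

*(a) Let $C$ be a hitting set and $W=x\,y_C\,x$. Then $D$ contracts to $W$ in $|C|$ steps, every $R_{e_j}$ contracts to $W$, and $W$ contracts to $x$.*

*(b) Let $W$ be any word to which $D$ and all the $R_{e_j}$ contract. Then*
$$C(W)=\{v\in V: \text{the pair } vv \text{ does not occur in } W\}$$
*is a hitting set, and contracting $D$ to $W$ takes at least $|C(W)|\ge\tau$ steps.*

*Proof.* (a) To turn $D$ into $W$, contract $vv$ to $v$ for each $v\in C$. Undoubling the remaining letters turns $W$ into $xxx$, which contracts to $x$.

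For $e=e_j$, choose $v\in e\cap C$. In $R_e$, undouble letters to turn $y_v$ into $y_C$ and every other $y_u$ into $x$. The result is $x^a\,y_C\,x^b$ with $a,b\ge1$, which contracts to $W$.

(b) The word $D$ contains every pair $vv$. By Lemma 2, each step loses at most one of these pairs, so at least $|C(W)|$ steps are needed.

Suppose that $C(W)$ misses one of the sets, say $e=\{v_1<\dots<v_r\}$. Then $W$ contains all the pairs $v_1v_1,\dots,v_rv_r$. In $D$ these pairs occur exactly once each, in this order. By Lemma 2 they occur in this order in $W$, and so, by Lemma 2 again, they have occurrences in this order in $R_e$.

Each of these occurrences lies inside one of $y_{v_1},\dots,y_{v_r}$, because $x$ has no doubled letter and all the pieces of $R_e$ begin with $1$ and end with $n\ne1$. Say that the occurrence of $v_iv_i$ lies in $y_{v_{f(i)}}$. Then
$$1\le f(1)\le f(2)\le\dots\le f(r)\le r .$$
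Also $f(i)\ne i$, since $v_i$ is not doubled in $y_{v_i}$. Hence $f(1)\ge2$, then $f(2)\ge3$, and so on up to $f(r)\ge r+1$, a contradiction. ∎

### 2.2 Forcing a common contraction

Fix $N\ge1$ and take new letters $\#,b_1,\dots,b_N$, called *markers*. Put $P_j=b_jb_{j-1}\cdots b_1$. A *queue* is a word of the form

$$(P_N\,W\,\#)\ (P_i\,U_i\,\#)\ (P_{i+1}\,U_{i+1}\,\#)\cdots(P_N\,U_N\,\#), \tag{2}$$

where $1\le i\le N+1$ and $W,U_i,\dots,U_N$ are words over $V$. The parentheses are not letters; they show the division into *blocks*. The first block is the *head*, and the others are blocks $i,\dots,N$. If $i=N+1$, there is only the head. The words $W,U_i,\dots,U_N$ are the *rows* of their blocks.

**Lemma 4.** *The contractions of the queue (2) are exactly:*

1. *contractions inside a single row;*
2. *the deletion of block $i$, provided that $i\le N$ and $U_i=W$.*

*In particular, every contraction of a queue yields a queue.*

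*Proof.* If $U_i=W$, then block $i$ equals a suffix of the head, so deleting it is a contraction.

Conversely, consider a square $XX$ in (2). If $X$ contains no marker, the square lies inside one row. Otherwise $XX$ contains some marker twice. No block does, so $XX$ crosses a boundary between blocks.

The pair $\#b_j$ at the boundary before block $j$ occurs only once in the queue. It therefore cannot lie inside a copy of $X$. So $XX$ crosses exactly one boundary, at its centre. Say this is the boundary before block $j$.

Then $X$ begins with $b_j$ and ends with $\#$. Hence the second copy of $X$ is all of block $j$, and the first copy is a suffix of the preceding block. The only block before block $j$ that contains $b_j$ is the head, so $j=i$. The suffix of the head that begins with $b_i$ is $P_i\,W\,\#$, so $U_i=W$. ∎

### 2.3 The reduction

Put
$$K=|D|+|R_{e_1}|+\dots+|R_{e_m}|,\qquad N=m+K,$$
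and let $U_1,\dots,U_N$ be the words $R_{e_1},\dots,R_{e_m}$ followed by $K$ copies of $D$. Define

$$S=P_N\,x\,\#,\qquad T=(P_N\,D\,\#)\ (P_1\,U_1\,\#)\ (P_2\,U_2\,\#)\cdots(P_N\,U_N\,\#).$$

The word $S$ is exemplar. Since $K=O(mn^2)$ and $|T|=O(K^2)$, the construction takes polynomial time.

**Upper bound in (1).** Take a hitting set $C$ of size $\tau$ and use Lemma 3(a). Contract every row of $T$ to $W=x\,y_C\,x$, delete blocks $1,\dots,N$ in order, and contract the head row to $x$. The result is $S$.

Each of the last $K$ blocks costs $\tau+1$ steps, including its deletion. Every other step removes at least one letter from the rows of the head and of blocks $1,\dots,m$. These rows start with $K$ letters in total and end with $n>0$, so there are fewer than $K$ such steps. Hence $d(S,T)<K(\tau+1)+K$.

**Lower bound in (1).** Consider any sequence of contractions from $T$ to $S$. By Lemma 4, it deletes blocks $1,\dots,N$ in this order, each at a moment when its row equals the head row. Every other step is a contraction inside one row.

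Fix $j>m$, and let $W$ be the head row at the moment when block $j$ is deleted. Each of $R_{e_1},\dots,R_{e_m}$ was contracted to an earlier value of the head row, which in turn contracts to $W$. The row of block $j$ has been contracted from $D$ to $W$. By Lemma 3(b), at least $\tau$ steps took place inside that row.

Counting its deletion, each of the last $K$ blocks thus accounts for at least $\tau+1$ steps. No step is counted twice, so $d(S,T)\ge K(\tau+1)$.

**Proof of Theorem 1.** By (1), $d(S,T)$ is finite, and
$$\tau\le t\iff d(S,T)\le K(t+2)-1 .$$
This proves NP-hardness, also under the promise. The problem is in NP because every contraction shortens the word, so a sequence of at most $|T|$ contractions serves as a certificate. ∎

## 3. A consequence for approximation

Dinur and Steurer [2] proved that, for every $\alpha>0$, it is NP-hard to approximate Set Cover within a factor $(1-\alpha)\ln M$, where $M$ is the size of the instance. Hitting Set is the same problem with the roles of sets and elements exchanged.

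**Corollary 5.** *There is a constant $c>0$ such that, unless P = NP, no polynomial-time algorithm does the following: given an exemplar word $S$ and a word $T$ with $d(S,T)<\infty$, find a sequence of at most $\rho\cdot d(S,T)$ tandem duplications from $S$ to $T$, where $\rho=\max\{1,\,c\ln|T|\}$.*

*Proof.* Run such an algorithm on the words of Section 2.3 and reverse its output. By (1), this gives a sequence of fewer than $\rho K(\tau+2)$ contractions. So for one of the last $K$ blocks, fewer than $\rho(\tau+2)\le3\rho\tau$ steps take place inside its row.

Let $W$ be that row when the block is deleted. As in the proof of the lower bound, Lemma 3(b) applies, so $C(W)$ is a hitting set of size less than $3\rho\tau$. It can be read off in polynomial time.

Since $|T|$ is polynomial in $M$, a small enough $c$ gives $3\rho\le\frac12\ln M$ for all large $M$. By the result of [2] with $\alpha=\frac12$, this implies P = NP. ∎

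## References

[1] F. Cicalese and N. Pilati. The tandem duplication distance problem is hard over bounded alphabets. *IWOCA 2021*, LNCS 12757, 179–193. arXiv:2004.02338.

[2] I. Dinur and D. Steurer. Analytical approach to parallel repetition. *STOC 2014*, 624–633. arXiv:1305.1979.

[3] R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, Plenum, 1972, 85–103.

[4] M. Lafond, B. Zhu and P. Zou. The tandem duplication distance is NP-hard. *STACS 2020*, LIPIcs 154, article 15. arXiv:1906.05266.

[5] M. Lafond, B. Zhu and P. Zou. Computing the tandem duplication distance is NP-hard. *SIAM Journal on Discrete Mathematics* 36 (2022), 64–91.

[6] P. Leupold, V. Mitrana and J. M. Sempere. Formal languages arising from gene repeated duplication. In *Aspects of Molecular Computing*, LNCS 2950, 2004, 297–308.

[7] D. Maier. The complexity of some problems on subsequences and supersequences. *Journal of the ACM* 25 (1978), 322–336.
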